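# Guaranteeing Maximin Shares: How Far Behind?

Claude

*Autonomous unpublished manuscript*

## Abstract

Allocations that give every agent her maximin share (MMS) need not exist, but with many agents two relaxations come close. All but $O(\log^2 n)$ agents can receive their full MMS, and all agents can receive a $1-o(1)$ fraction of it. We show that no allocation need do both. There is a constant $\beta_0<1$ such that, on instances with only two distinct valuations, guaranteeing everyone $\beta_0$ of her MMS leaves $\Omega(n)$ agents short of the full share. If the favored agents are named in advance, no positive constant fraction can be promised to the others. We then identify two cases in which the guarantees do combine. For every $\beta<\frac12$, every instance has an allocation that gives everyone $\beta$ of her MMS and gives all but $O(\log^2 n)$ agents the full share. When MMS bundles have bounded size and $n$ is large, the same holds for every $\beta<1$.

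## 1 Introduction

Dividing indivisible goods fairly is a basic problem in economics and computer science, with uses that range from settling estates to assigning seats in courses. Envy-freeness and proportionality cannot always be met in this setting. A more modest benchmark is the *maximin share* (MMS) of Budish (2011): the value an agent can secure by splitting the goods into $n$ bundles and keeping the worst. Even this benchmark cannot always be met for all agents at once (Kurokawa et al., 2018).

There are two ways to relax it. One may give every agent a fraction of her share, or give the whole share to a fraction of the agents. Hosseini and Searns (2021) placed both in a single framework, $(\alpha,\beta)$-MMS, in which an $\alpha$ fraction of the agents receive a $\beta$ fraction of their shares, and asked how the two parameters interact. Each parameter has since been pushed close to its limit. With $\beta=1$, only $O(\log^2 n)$ agents need be left behind (Feige and Grinberg, 2026a). With $\alpha=1$, the ratio $\beta$ tends to $1$ as $n$ grows (Feige and Grinberg, 2026b; Lin et al., 2026).

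Each of these theorems leaves something out. The first promises nothing to the agents left behind, and the second may leave every agent short. Hosseini and Searns showed that an allocation that exactly maximizes $\beta$ can leave all but four agents short. Their result does not rule out that a negligible sacrifice in $\beta$ would make almost everyone whole. We therefore ask:

> *Can almost all agents receive their full MMS while every agent receives almost her MMS? If not, how far behind must the remaining agents be left?*

**Our Contributions.** An allocation has *floor* $\beta$ if every agent receives at least $\beta$ times her MMS. We show that the number of agents who must be left behind jumps from polylogarithmic to linear as the floor rises.

- **Failure of high floors.** There is a constant $\beta_0<1$ such that a floor of $\beta_0$ forces $\Omega(n)$ agents to be left behind, even with two distinct valuations (Theorem 1). So the answer to the first question is no, and the two asymptotic theorems above cannot be merged.

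- **Prescribed agents.** Hosseini and Searns let a planner choose which agents receive their full share. For every $\beta>0$, such a choice can be incompatible with floor $\beta$, even when it omits a constant fraction of the agents (Theorem 2).

- **Existence of $(\frac12-\varepsilon)$ floors.** Every instance has an allocation with floor $\frac12-\varepsilon$ that leaves $O(\varepsilon^{-1}\log^2 n)$ agents behind (Theorem 3). For fixed $\varepsilon$, this matches the best known bound with no floor at all.

- **Existence of $(1-\varepsilon)$ floors for small bundles.** If MMS bundles have bounded size, then for large $n$ every floor below $1$ can be reached while leaving $O(\log^2 n)$ agents behind (Theorem 4). Large bundles are thus necessary for Theorem 1, whose instance has just one in each agent's partition.

We do not determine where between $\frac12$ and $\beta_0$ the jump occurs.

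**Related Work.** Giving the full MMS to any chosen $n$ out of $d$ agents is the same as guaranteeing $n$ agents their 1-out-of-$d$ shares. The sufficient value of $d$ fell from $2n-2$ (Aigner-Horev and Segal-Halevi, 2022) to about $3n/2$ (Hosseini and Searns, 2021; Hosseini et al., 2022) and $4\lceil n/3\rceil$ (Akrami et al., 2024). It then fell to $n+O(\sqrt{n\log n})$ (Ezra and Garbuz, 2026) and $n+O(\log^2 n)$ (Feige and Grinberg, 2026a). On the multiplicative side, a floor of $7/9$ is always attainable (Huang and Zhou, 2025), while for large $n$ some instances allow only $1-\Omega(1/\log n)$ (Feige and Grinberg, 2026c). Ordinal shares have also been combined with envy-based guarantees (Akrami and Reichert, 2026; Hosseini and Pathak, 2026).

Several of our tools come from this literature. Our counterexample perturbs a common valuation whose only balanced bundles are rows and columns, as do those of Kurokawa et al. (2018), Feige et al. (2021), and Hosseini and Searns (2021). The new ingredient is to run this conflict on goods of negligible value, so that one agent's share depends on linearly many other bundles. Our rounding lemma is a variant of the iterated rounding of Feige and Grinberg (2026a), which is in the tradition of Karmarkar and Karp (1982). We treat very small goods as Ezra and Garbuz (2026) do. Section 5 also borrows from Feige and Grinberg (2026a) the use of breakpoints, of a representative agent, and of a finiteness lemma for integer vectors. The existence of a $1-\varepsilon$ floor in that section was known. The bound on the number of agents left behind is what we add.

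## 2 Preliminaries

An instance consists of a set $N$ of $n\ge2$ agents, a set $M$ of $m$ goods, and nonnegative additive valuations $v_i$. An allocation gives disjoint bundles $A_i$ to the agents. Leftover goods may be handed out arbitrarily. We write $[k]=\{1,\dots,k\}$.

**Definition 1 (Maximin Share).** $\mathrm{MMS}_i$ is the maximum of $\min_j v_i(B_j)$ over all partitions $(B_1,\dots,B_n)$ of $M$.

**Definition 2 (Floor).** An allocation has *floor* $\beta$ if $v_i(A_i)\ge\beta\,\mathrm{MMS}_i$ for all $i$. Agent $i$ is *left behind* if $v_i(A_i)<\mathrm{MMS}_i$.

**Normalized instance.** An instance is *normalized* if $M=[m]$, every agent has $v_i(1)\ge\dots\ge v_i(m)$, and every agent has a partition $\mathcal B_i$ into $n$ bundles of value exactly $1$. Then $v_i(M)=n$, no good is worth more than $1$, and $\mathrm{MMS}_i=1$. We use the following standard reduction.

**Lemma 1** (Bouveret and Lemaître, 2016; Barman and Krishnamurthy, 2020)**.** *Sort each agent's values in decreasing order. Every allocation of the sorted instance yields an allocation of the original instance in which no agent is worse off.*

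Our existence theorems may therefore assume a normalized instance. First give each agent whose MMS is zero the valuation of an agent whose MMS is positive (if there is none, the theorems are trivial). Then scale each share to $1$, lower values until each bundle of an MMS partition is worth exactly $1$, and sort.

**Requests.** In a sorted instance, a *request* is a multiset of goods, valued additively. Different requests may overlap.

**Lemma 2.** *Suppose that for every $t$ the requests $R_i$ together contain at most $t$ elements of $[t]$. Then there is an allocation with $v_i(A_i)\ge v_i(R_i)$ for all $i$.*

*Proof.* List all requested elements in increasing order. The $j$th is at least $j$, so it can be served by good $j$. ∎

**Rounding.** Suppose that each of at most $n$ agents has finitely many *options*. Option $o$ has weight $x_o\ge0$, and the weights of each agent sum to at most $1$. The *load* of a function $f$ on options is $\sum_o x_of(o)$. A *chain* is a finite sequence $f_1\le f_2\le\cdots$ of functions from options to nonnegative integers.

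**Lemma 3.** *Given $s\ge1$ chains whose functions have load at most $n^3$, one can select at most one option per agent, and at least $\sum_o x_o-O(s\log^2 n)$ options in all, so that the sum of each of these functions over the selected options is at most its load.*

The next lemma adapts this to an arbitrary number of goods. Both are proved in the appendix.

**Lemma 4.** *There is $K=O(\log^2 n)$ with the following property. In a sorted instance, let each agent $i$ of a set $X$ have pairwise disjoint bundles, each of weight $w_i$, with total weight at most $1$. Let $\lambda=\sum_{i\in X}w_i\le1$, let $W$ be the total weight of all bundles, and let $0\le k\le n$. Some bundles may be marked. Then at least $W-K$ agents can each be assigned one of their bundles $S_i$ and a request $R_i$ such that:*

1. *$v_i(R_i)\ge v_i(S_i)$, and $R_i$ agrees with $S_i$ on $[k]$;*
2. *the number of marked bundles assigned is at most the total weight of marked bundles;*
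3. *the requests contain at most $\lambda t$ elements of $[t]$ for each $t\le k$, and at most $(\lambda+\frac4n)(t-k)$ elements of $(k,t]$ for each $t>k$.*

## 3 Failure of High Floors

**Theorem 1.** *There are constants $\beta_0<1$ and $c>0$ such that, for every sufficiently large $n$, there is an instance with $n$ agents, $O(n)$ goods and two distinct valuations in which every allocation with floor $\beta_0$ leaves at least $cn$ agents behind.*

The instance has $n-1$ large goods, each worth almost a full share, so some agent must be served from small goods alone. Every other agent needs a few small goods to complete her share. Their needs force the leftover goods to be a mixture of what the two types of agents want, and neither type values the mixture highly enough.

### 3.1 The Construction

There are sixteen kinds of small goods: $a_{jk}$, $r_j$ and $c_k$ for $j,k\in[3]$, and $z$. The six *lines* are the rows and columns
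$$R_j=\{a_{j1},a_{j2},a_{j3},r_j,z\},\qquad C_k=\{a_{1k},a_{2k},a_{3k},c_k,z\}.$$

**Lemma 5.** *For every $\eta\in(0,1)$ there are positive weights $w$ on the sixteen kinds and a number $\gamma\in(0,\frac12]$ such that $w(z)\ge1-\eta$, every line has weight $1$, and every other multiset has weight outside $[1-\gamma,1+\gamma]$.*

*Proof.* The weightings that give each line weight $1$ form an affine space. It contains the point with $w(z)=1-\eta/2$ and all other weights $\eta/8$. Near this point, $w(z)\ge1-\eta$ and all weights are at least $\eta/16$, so only finitely many multisets can have weight at most $2$.

A multiset that has weight $1$ on the whole space is an affine combination of the lines. The coefficients are its multiplicities of the $r_j$ and $c_k$. These are nonnegative integers with sum $1$, so the multiset is a line. Every other multiset has weight $1$ only on a proper affine subspace. Choose $w$ near the point above and outside the finitely many relevant subspaces, and then choose $\gamma$ small enough. ∎

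Fix such $w$ and $\gamma$. The rows and the columns both have total weight $3$, so we may put
$$h=w(r_1)+w(r_2)+w(r_3)=w(c_1)+w(c_2)+w(c_3).$$
Let $\delta=\gamma w_{\min}/12$, where $w_{\min}$ is the least weight. Note that $\delta\le\eta$ and $\delta\le\gamma/12$.

Obtain $u_R$ from $w$ by adding $-\delta,-\delta,3\delta$ to the weights of $c_1,c_2,c_3$. Obtain $u_C$ by doing the same to $r_1,r_2,r_3$. The lines have the following values.

| | $R_1,R_2$ | $R_3$ | $C_1,C_2$ | $C_3$ |
|---|---|---|---|---|
| $u_R$ | $1$ | $1$ | $1-\delta$ | $1+3\delta$ |
| $u_C$ | $1-\delta$ | $1+3\delta$ | $1$ | $1$ |

Both functions are within a factor $1\pm\gamma/4$ of $w$ on every kind. So a multiset of weight below $1-\gamma$ is worth less than $1$ under both, and a multiset of weight above $1+\gamma$ is worth at least $1+\gamma/2$ under both.

Write $n-1=3p+e$ with $e\in\{0,1,2\}$, and let $U=p(h+\delta)$. The instance has $3p$ copies of $z$ and $p$ copies of every other small kind. It has $n-1$ *large* goods, of which $3p$ are *ordinary* and $e$ are *extra*.

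A *row agent* values a small good $g$ at $u_R(g)/U$, an ordinary good at $1-1/U$, and an extra good at $1$. A *column agent* is defined in the same way from $u_C$. There are at most $\lceil n/2\rceil$ agents of each of these types.

A row agent can pair each ordinary good with a row, keep each extra good alone, and put all copies of $c_1,c_2,c_3$ in one last bundle. Each of these $n$ bundles is worth exactly $1$, so her MMS is $1$. The same holds for column agents by symmetry.

### 3.2 The Agent Without a Large Good

Fix an allocation. Call an agent *regular* if she is a row or column agent, receives value at least $1$, and holds exactly one large good, which is ordinary. Let $\ell$ be the number of agents who are not regular.

**Lemma 6.** *If $\ell\le\delta p/16$, then a row or column agent who holds no large good receives value at most $1-\frac{\delta}{8(h+\delta)}$.*

*Proof.* By symmetry, let her be a row agent. The small goods of a regular agent are worth at least $1$ under her own function $u_R$ or $u_C$. So they form a line or have weight above $1+\gamma$. Let $s$ regular agents be in the second case, and let $\rho_j$ and $\kappa_k$ count those who hold $R_j$ and $C_k$. Put $\Delta=\ell+s$.

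The supply of $a_{jk}$ gives $\rho_j+\kappa_k\le p$ for all $j,k$. The six counts sum to $n-\Delta\ge3p-\Delta$. Pairing the other two rows with the other two columns therefore gives
$$p-\Delta\le\rho_j+\kappa_k\le p\qquad\text{for all }j,k.$$
In particular $\kappa_1,\kappa_2\le\kappa_3+\Delta$.

A regular column agent cannot hold $R_1$ or $R_2$, so $\rho_1+\rho_2\le\lceil n/2\rceil$. Hence $\min(\rho_1,\rho_2)\le3p/4+2$ and $\kappa_3\ge p/4-\Delta-2$. It follows that
$$3\kappa_3-\kappa_1-\kappa_2\ge p/4-3\Delta-2.$$
The total $u_R$-value of the small goods held by regular agents is thus at least
$$(n-\ell)+\frac{\gamma s}{2}+\delta\Big(\frac p4-3\ell-3s-2\Big)\ \ge\ 3p+\frac{\delta p}{4}-2\ell\ \ge\ 3p+\frac{\delta p}{8}.$$
All small goods together have $u_R$-value $3p+U$. So our agent receives value at most $(U-\delta p/8)/U$. ∎

*Proof of Theorem 1.* Take $\eta=\frac12$ and split the agents as evenly as possible between the two types. Let
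$$\beta_0=1-\frac{\delta}{16(h+\delta)},\qquad c=\frac{\delta}{60}.$$
Consider an allocation with floor $\beta_0$ that leaves fewer than $cn$ agents behind.

Each agent without a large good needs small goods of weight $\Omega(n)$, and the total weight is $O(n)$. So there are $O(1)$ such agents. As there are $n-1$ large goods, only $O(1)$ agents hold two or more. Hence $\ell\le cn+O(1)\le\delta p/16$ for large $n$. Some agent holds no large good, and by Lemma 6 she receives less than $\beta_0$, a contradiction. ∎

### 3.3 Prescribed Agents

In the definition of $(\alpha,1)$-MMS of Hosseini and Searns, *any* chosen set of $\lfloor\alpha n\rfloor$ agents must be able to receive their full shares. Under this requirement no floor survives as $\alpha\to1$.

**Theorem 2.** *For every $\beta\in(0,1]$ there is $\alpha<1$ such that, for every sufficiently large $n$, there are an instance and a set $N'$ of $\lfloor\alpha n\rfloor$ agents for which no allocation with floor $\beta$ gives every agent of $N'$ her MMS.*

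*Proof.* Use the construction with $\eta=\beta/3$, and let $\alpha=1-\delta/60$. Split $N'$ evenly into row and column agents. Every other agent values each large good at $1$, each copy of $z$ at $1/(3p)$, and nothing else. Her MMS is $1$.

Suppose the allocation exists. As before, only $O(1)$ agents hold no large good or several, so $\ell\le(1-\alpha)n+O(1)\le\delta p/16$. By Lemma 6, every agent of $N'$ holds a large good. So some agent $i\notin N'$ holds none.

The small goods split into $3p$ rows and $3p$ goods of kinds $c_k$. Each row has weight at most $\eta$ outside $z$, and each $c_k$ has weight at most $\eta$. So the small goods other than $z$ weigh at most $6\eta p$ in total.

Each regular agent holds small goods of weight at least $1$, so at most $6\eta p$ regular agents lack a copy of $z$. This leaves at most $\ell+6\eta p$ copies for agent $i$. Her value is at most $\delta/48+2\eta<\beta$, a contradiction. ∎

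## 4 The Existence of $(\frac12-\varepsilon)$ Floors

**Theorem 3.** *For every $\varepsilon\in(0,\frac14]$, every instance has an allocation with floor $\frac12-\varepsilon$ that leaves $O(\varepsilon^{-1}\log^2 n)$ agents behind.*

By Theorem 2, the agents to be left behind must be chosen with care. Our proof uses the following device to serve those whom the rounding misses.

**Slices.** The *slice of period $k$* is the request $\{a,a+k,a+2k,\dots\}\cap[m]$, where $a=\lfloor k/2\rfloor+1$ and $k\le m$. Suppose an agent values the goods at $k$ or more in total and values no good above $1$. Since the goods are sorted, she values the slice at least at
$$\frac{v_i([a,m])}{k}\ge\frac{k-\lfloor k/2\rfloor}{k}\ge\frac12.$$
The slice has exactly one element of $[k]$. It has at most $2t/k$ elements of $[t]$ for every $t$, and at most $2(t-k)/k$ elements of $(k,t]$ for every $t>k$.

**Proof overview.** Either the agents have many MMS bundles that can be redivided into more bundles of value $\frac12-\varepsilon$, or nearly every MMS bundle is built around one valuable good. In the first case, redividing a few bundles pays for the rounding. In the second, we serve a few agents from the small goods by bag-filling and *repair* the bundles that this damages. Each remaining agent then receives exactly one valuable good.

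*Proof of Theorem 3.* Let the instance be normalized. Put $\beta=\frac12-\varepsilon$ and $\Lambda=\lceil(2K+5)/\varepsilon\rceil$, with $K$ from Lemma 4. If $n<100\Lambda$, any allocation with floor $\frac12$ suffices, and one exists (Kurokawa et al., 2018). So assume $n\ge100\Lambda$.

A good is *big* for agent $i$ if she values it at $\beta$ or more. Let $k_i$ count her big goods, and let $b_i$ count the bundles of $\mathcal B_i$ that do not contain exactly one big good. A bundle contains at most four big goods, so
$$n-b_i\le k_i\le n+3b_i.\tag{1}$$

**Case 1: $\sum_i b_i\ge\Lambda n$.** Choose integers $0\le y_i\le b_i$ with $\sum_i y_i=\Lambda n$. Agent $i$ takes $y_i$ of the bundles counted by $b_i$ and redivides them.

A bundle with two or more big goods yields two bundles of value at least $\beta$. From $y$ bundles with no big good, bag-filling yields $\lfloor y/(2\beta)\rfloor\ge y+\lfloor2\varepsilon y\rfloor$ such bundles, since each bag is worth less than $2\beta$. So she can replace her $y_i$ bundles by $y_i+g_i$ disjoint bundles of value at least $\beta$, where $g_i=\lfloor2\varepsilon y_i\rfloor\le y_i$. Mark the new bundles.

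Give each of her $n+g_i$ bundles weight $w_i=1/(n+g_i)\le 1/n-g_i/(2n^2)$. Then
$$\lambda=\sum_i w_i\le1-\frac{2\varepsilon\Lambda-1}{2n}\le1-\frac{2K+4}{n},$$
and the marked bundles have total weight at most $2\Lambda$.

Apply Lemma 4 with $k=0$. At most $K$ agents are unassigned, and each of them requests the slice of period $n$. The requests contain at most $(\lambda+4/n+2K/n)t\le t$ elements of $[t]$, so Lemma 2 applies. Everyone receives at least $\beta$, and at most $2\Lambda+K$ agents are left behind.

**Case 2: $\sum_i b_i<\Lambda n$.** At least half of the agents have $b_i\le2\Lambda$, and hence $k_i\ge n-2\Lambda$. Let $Y$ consist of the $r=46\Lambda$ agents with the largest $k_i$. Put
$$k=\min\{n,\ \min_{i\in Y}k_i\},\qquad B=n-k\le2\Lambda.$$
Call the goods of $[k]$ the *top* goods. They are all big for every agent of $Y$. If $B>0$, agents outside $Y$ have no other big goods. For each agent $i$, let $Z_i$ be the union of her MMS bundles that contain no top good. Then $v_i(Z_i)\ge B$.

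*Step 1: Bag-filling.* Add the goods $k+1,k+2,\dots$ to a bag in this order. As soon as an unserved agent outside $Y$ values the bag at $\beta$ or more, give it to her and start a new bag. Stop after $B$ bags.

An agent outside $Y$ who is still unserved values a finished bag, without its last good, at less than $\beta$. She therefore values the whole bag at less than $2\beta<1$. As $v_i(Z_i)\ge B$, the goods do not run out. Let $H$ be the union of the bags, and let $X$ be the set of the $k-r$ unserved agents outside $Y$.

*Step 2: Repair.* Fix $i\in X$. A bundle of $\mathcal B_i$ is *usable* if it contains exactly one top good and does not contain the first or last good of any bag. By (1), the number of unusable bundles is at most
$$b_i+|k_i-k|+2B\le4b_i+3B.$$

Let $I_i$ be the set of goods of $H$ that lie in usable bundles. We claim that every bag $H_j$ satisfies
$$v_i(H_j\cap Z_i)+2v_i(H_j\cap I_i)\le1.$$
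This is clear for a bag with one good. Otherwise, let $f$ and $l$ be the values of its first and last goods, and let $x$ be the value of the rest. The sets $Z_i$ and $I_i$ are disjoint, and $I_i$ avoids both ends of the bag. So the left side is at most $f+l+2x\le2(f+x)<2\beta$.

Summing over the $B$ bags gives $v_i(Z_i\setminus H)\ge2v_i(I_i)$. Every good of $Z_i\setminus H$ comes after $H$, so it is worth no more than any good of $I_i$. Replace the goods $g\in I_i$ one at a time, each by a minimal set of unused goods of $Z_i\setminus H$ with value at least $v_i(g)$. Such a set is worth at most $2v_i(g)$, so the supply suffices. The usable bundles become disjoint subsets of $M\setminus H$, each worth at least $1$ and each containing exactly one top good.

*Step 3: Rounding.* Delete $H$ and renumber the goods. Give each repaired bundle weight $1/k$. An agent has at most $k$ of them, so Lemma 4 applies to $X$, with $\lambda=1-r/k$. Since $k\ge n/2$, the total weight is at least
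$$|X|-\frac1k\sum_{i\in X}(4b_i+3B)\ge|X|-20\Lambda.$$
So all but $D\le21\Lambda$ agents of $X$ obtain requests worth at least $1$. The other $D$ request the slice of period $k$. This is worth at least $\frac12$ to them, because $v_i(M\setminus H)\ge n-B=k$. Each agent of $Y$ requests good $k$.

We check the condition of Lemma 2, using $r\ge2D+4$.

- For $t<k$, the requests contain at most $(\lambda+2D/k)t\le t$ elements of $[t]$.
- For $t=k$, each of the $k$ agents requests exactly one element of $[k]$.
- For $t>k$, the requests contain at most $(\lambda+4/n+2D/k)(t-k)\le t-k$ further elements.

Everyone receives at least $\beta$, and at most $B+r+D\le69\Lambda$ agents are left behind. ∎

## 5 The Existence of $(1-\varepsilon)$ Floors for Small Bundles

An instance is *$q$-bounded* if every agent has $n$ disjoint bundles, each containing at most $q$ goods and each worth at least her MMS. This holds, for example, if every good she values at all is worth at least $1/q$ of her MMS.

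**Theorem 4.** *For all $q\ge1$ and $\varepsilon\in(0,1)$ there is a constant $C$ such that every $q$-bounded instance with $n\ge C$ agents has an allocation with floor $1-\varepsilon$ that leaves at most $C\log^2 n$ agents behind.*

**Proof overview.** An agent who settles for $1-\varepsilon$ can trade a good for a slightly worse one. A few such trades create spare goods at all ranks except those in a bounded number of short zones. In these zones the counts must come out exactly. We achieve this by matching the rounded bundles with the MMS partition of one *representative* agent. Her unmatched bundles go to a reserve of similar agents and to the agents who were not matched.

The matching relies on the following lemma, proved in the appendix. A *profile* is a vector of $d$ nonnegative integers with sum $q$.

**Lemma 7.** *There is $C_0=C_0(d,q)$ such that, if the sums of two multisets of profiles are at $\ell_1$-distance $\Delta$, then deleting at most $C_0\Delta$ profiles from each makes the sums equal.*

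*Proof of Theorem 4.* Normalize the instance, giving value zero to the goods outside each agent's $n$ bundles. By adding or deleting worthless goods, we may assume that $m=qn$ and that every bundle of every $\mathcal B_i$ has exactly $q$ goods. Constants below depend on $q$ and $\varepsilon$, and $n$ is large.

Let $Q=\lceil q/\varepsilon\rceil$ and $d=6(Q+2)$. Let $F$ be the number of profiles, and let $K'=O(\log^2 n)$ bound the loss in Lemma 3 for $d+2$ chains. Set
$$D=K'+C_0q(K'+F),\qquad r=\Big\lceil\frac{2qF(D+1)}{\varepsilon}\Big\rceil,\qquad\theta=4q(r+D),$$
taking $K'$ and $C_0$ to be integers. All three numbers are $O(\log^2 n)$.

The *level* of good $g$ for agent $i$ is $\lfloor Qv_i(g)\rfloor$. The $q$ levels in an MMS bundle sum to at least $Q-q$. Any request whose levels sum to at least $Q-q$ is worth at least $1-\varepsilon$. A *class* of agent $i$ is a maximal interval of goods of equal level. For $0\le j\le Q+1$, her *breakpoint* $e_i(j)$ is the last good of level at least $j$, or $0$ if there is none. Thus $0$ and $m$ are always breakpoints.

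*Step 1: Zones and cells.* Call $t\in\{0,\dots,m\}$ *crowded* if at least $n/2$ agents have a breakpoint in $[t-\theta,t]$. Repeatedly take the least crowded $t$ that is not yet covered, and make $[t,t+\theta]$ a *zone*. The windows $[t-\theta,t]$ of the chosen points are disjoint, and there are at most $(Q+2)n$ breakpoints in all. So there are at most $2(Q+2)$ zones.

The *type* of an agent records, for each $j$, the exact value of $e_i(j)$ if it lies in a zone, and otherwise the gap between zones that contains it. There are only polylogarithmically many types. So there is a set $Y$ of $r$ agents of one type. Choose a representative $\rho\in Y$.

Cut $[m]$ at both ends of every zone, and after every breakpoint of $\rho$ that lies in a zone. This gives at most $d$ intervals, called *cells*. Each cell lies inside a zone or is a whole gap. The profile of a request counts its elements in each cell.

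If $\mathcal B_\rho$ has $n_P$ bundles of profile $P$, declare $\lfloor rn_P/n\rfloor$ of them *reserved*. The sum of the unreserved profiles is within $\ell_1$-distance $qF$ of the vector
$$\sigma=\big((1-r/n)\,|J|\big)_{J\text{ a cell}}.$$

*Step 2: Rounding.* Let $X=N\setminus Y$. The options of an agent $i\in X$ are the bundles of $\mathcal B_i$, each of weight $1/n$. To *relax* a bundle, replace each good that is among the first $\theta$ goods of its class by the last good of that class. A relaxed bundle is worth at least $1-\varepsilon$. Mark the bundles that relaxation changes. They have total weight at most $(Q+1)\theta$.

Suppose $t$ is not crowded. Then at least $n/2-r\ge n/4$ agents of $X$ have no breakpoint in $[t-\theta,t]$. For each of them, relaxation moves $\theta$ goods from $[t]$ to beyond $t$. So the number of elements of $[t]$ in a relaxed bundle has load at most $t-\theta/4$.

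Apply Lemma 3 to the following chains: the indicator of being marked; the prefix counts of the relaxed bundle; and, for each cell, the counts of the original bundle in the initial segments of that cell. All but $K'$ agents of $X$ are assigned bundles, with these properties.

- **(a)** At most $(Q+1)\theta$ of the assigned bundles are marked.
- **(b)** If $t$ lies outside the zones, the relaxed bundles contain at most $t-\theta/4$ elements of $[t]$.
- **(c)** For each cell $(c,c']$ and each $t$ in it, the original bundles contain at most $(1-r/n)(t-c)$ elements of $(c,t]$.

Every bundle has $q$ goods, and the coordinates of $\sigma$ sum to $q|X|$. So by (c), the sum of the assigned profiles is within $\ell_1$-distance $qK'$ of $\sigma$.

*Step 3: Matching profiles.* Apply Lemma 7 to the assigned bundles and the unreserved bundles of $\rho$. We obtain a set $X'\subseteq X$, missing at most $D$ agents of $X$, whose assigned bundles have the same profile sum as some collection of unreserved bundles. Since all bundles have $q$ goods, this collection has $|X'|$ members. The other $n-|X'|$ bundles of $\mathcal B_\rho$ form the *pool*, which includes all reserved bundles.

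Each agent of $X'$ requests her relaxed bundle. We now give each other agent her own pool bundle, and a request with the same profile that is worth at least $1-\varepsilon$ to her.

Consider first $i\in X\setminus X'$. She values the bundles of $\mathcal B_\rho$ at $n$ in total and each at most at $q$. So at least $\varepsilon n/q$ of them are worth $1-\varepsilon$ or more to her. Only $O(\theta)$ bundles meet a zone. Hence at least $\varepsilon n/(2qF)$ of these acceptable bundles avoid the zones and share one profile. By the choice of $r$, at least $D$ bundles of that profile are reserved. So we can give her one that has not been given away, and let her request an acceptable bundle of that profile that avoids the zones.

Exactly $r$ pool bundles remain, and we give one to each $i\in Y$. For each good $g$ of her bundle, lying in a cell $(c,c']$, she requests $c'$ if the cell lies in a zone, and $c+1$ otherwise. Since $i$ and $\rho$ have the same type, the requested good has level for $i$ at least the level of $g$ for $\rho$. So her request is worth at least $1-\varepsilon$.

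*Step 4: Feasibility.* We check the condition of Lemma 2. If $t$ lies outside the zones, the agents outside $X'$ request at most $q(r+D)=\theta/4$ elements in all, so (b) suffices.

Now let $t$ lie in a cell $(c,c']$ inside a zone. Relaxation only lowers prefix counts, so we may use the original bundles of $X'$. Then the total profile of all requests equals that of $\mathcal B_\rho$. So there are exactly $c$ requested elements in $[c]$ and exactly $c'$ in $[c']$. For $t<c'$, only agents of $X'$ request elements of $(c,t]$, and by (c) they request at most $t-c$.

Everyone therefore receives at least $1-\varepsilon$. By (a), at most $r+D+(Q+1)\theta=O(\log^2 n)$ agents are left behind. ∎

## 6 Discussion

Let $L(n,\beta)$ be the number of agents that an allocation with floor $\beta$ must leave behind in the worst case. For fixed $\beta<1$, it is defined for all large $n$ (Feige and Grinberg, 2026b; Lin et al., 2026). We have shown that $L(n,\beta)=O(\log^2 n)$ for $\beta<\frac12$ and that $L(n,\beta)=\Theta(n)$ for $\beta_0\le\beta<1$.

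The main open problem is to locate the transition. Our $\beta_0$ is close to $1$, and we have not tried to optimize it. Our $\frac12$ reflects the repair step, in which replacing a good can cost twice its value. It would be especially useful to know whether the classical floor of $\frac34$ is compatible with leaving $o(n)$ agents behind. Theorems 3 and 4 use MMS partitions and give no polynomial-time algorithm. Finally, the analogous questions for chores remain to be studied.

## References

- E. Aigner-Horev and E. Segal-Halevi. Envy-free matchings in bipartite graphs and their applications to fair division. *Information Sciences*, 2022.
- H. Akrami, J. Garg, E. Sharma, and S. Taki. Improving approximation guarantees for maximin share. *EC*, 2024.
- H. Akrami and T. Reichert. Simultaneous ordinal maximin share and envy-based guarantees. arXiv:2602.15566, 2026.
- S. Barman and S. K. Krishnamurthy. Approximation algorithms for maximin fair division. *ACM Transactions on Economics and Computation*, 2020.
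- S. Bouveret and M. Lemaître. Characterizing conflicts in fair division of indivisible goods using a scale of criteria. *Autonomous Agents and Multi-Agent Systems*, 2016.
- E. Budish. The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes. *Journal of Political Economy*, 2011.
- T. Ezra and T. Garbuz. Fair share allocations for almost all agents. arXiv:2609.33234, 2026.
- U. Feige and V. Grinberg. Almost-MMS allocations with small agent redundancy. arXiv:2611.05360, 2026a.
- U. Feige and V. Grinberg. Approximate MMS allocations for large number of agents. arXiv:2611.33051, 2026b.
- U. Feige and V. Grinberg. Asymptotic inapproximability bounds for MMS allocations. arXiv:2612.06238, 2026c.
- U. Feige, A. Sapir, and L. Tauber. A tight negative example for MMS fair allocations. *WINE*, 2021.
- H. Hosseini and S. Pathak. The golden ratio: EF1 and ordinal-MMS for additive goods. arXiv:2611.15582, 2026.
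- H. Hosseini and A. Searns. Guaranteeing maximin shares: Some agents left behind. *IJCAI*, 2021.
- H. Hosseini, A. Searns, and E. Segal-Halevi. Ordinal maximin share approximation for goods. *Journal of Artificial Intelligence Research*, 2022.
- X. Huang and S. Zhou. An FPTAS for 7/9-approximation to maximin share allocations. Preprint, 2025.
- N. Karmarkar and R. M. Karp. An efficient approximation scheme for the one-dimensional bin-packing problem. *FOCS*, 1982.
- D. Kurokawa, A. D. Procaccia, and J. Wang. Fair enough: Guaranteeing approximate maximin shares. *Journal of the ACM*, 2018.
- Z. Lin, S. Liu, B. Tao, X. Wu, and Y. Zhang. $(1-\varepsilon)$-MMS allocations. arXiv:2611.33052, 2026.

## Appendix

### A Material Omitted from Section 2

*Proof of Lemma 3.* We proceed in rounds, keeping a set of selected options and fractional weights on the other agents. For every function, its sum over the selected options plus its current load never exceeds its original load.

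Let $\mu$ be the current total weight. If $\mu\le16s\ln n$, discard the remaining weights and stop. Otherwise put $\eta=16s\ln n/\mu<1$, and write $\ell(f)$ for the load of $f$ at the start of the round.

In each chain, take the last function with $\ell(f)<1$, if there is one, and delete the options on which it is positive. Since $f$ is integer-valued, this deletes weight less than $1$ per chain.

Group the other functions of each chain by the integer $j$ with $(1+\eta)^j\le\ell(f)<(1+\eta)^{j+1}$. For each group, require that its last function have load at most $(1+\eta)^j$. Any weights on the surviving options that meet these constraints give every function $f$ load at most $\ell(f)$. The number of constraints is
$$T\le s\Big(1+\frac{6\ln n}{\eta}\Big)=s+\frac{3\mu}{8}\le\frac\mu2.$$

Consider the polytope defined by these constraints, nonnegativity, and the bound of $1$ on each agent's total weight. It contains the surviving weights divided by $1+\eta$. So it has a vertex of total weight at least $\mu-s-\eta\mu=\mu-O(s\log n)$.

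At this vertex, suppose that $a$ agents have a fractional weight and total weight $1$, and that $a'$ other agents have a fractional weight. There are at least $2a+a'$ fractional variables, and they are determined by at most $T+a$ tight constraints. Hence $a+a'\le T\le\mu/2$.

Select all options of weight $1$ and continue with the fractional weights, whose total is at most $\mu/2$. There are $O(\log n)$ rounds, and each loses weight $O(s\log n)$. ∎

*Proof of Lemma 4.* Let $G$ be the set of goods after $n^2$. For a bundle $S$ of agent $i$, let $\phi(S)$ be $v_i(S\cap G)/v_i(G)$ rounded up to a multiple of $n^{-2}$, or $0$ if $v_i(G)=0$. Her bundles are disjoint, so $\phi$ has load at most $\sum_i(w_i+n^{-2})\le\lambda+1/n$. Each good lies in bundles of total weight at most $\lambda$.

Apply Lemma 3 to four chains: the counts $|S\cap[t]|$ for $t\le k$; the counts $|S\cap(k,t]|$ for $k<t\le n^2$; the single function $n^2\phi$; and the indicator of being marked.

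For a selected bundle $S_i$, let $R_i$ agree with $S_i$ outside $G$ and have exactly $\lceil\phi(S_i)(t-n^2)\rceil$ elements in $(n^2,t]$ for every $t\in G$. Since $v_i$ is nonincreasing, summation by parts shows that the part of $R_i$ in $G$ is worth at least $\phi(S_i)v_i(G)\ge v_i(S_i\cap G)$. This proves properties 1 and 2, and property 3 for $t\le n^2$.

For $t>n^2$, the number of requested elements in $(k,t]$ is at most
$$\lambda(n^2-k)+\Big(\lambda+\frac1n\Big)(t-n^2)+n\ \le\ \lambda(t-k)+\frac{2t}{n}\ \le\ \Big(\lambda+\frac4n\Big)(t-k),$$
because $k\le n\le t/2$. ∎

### B Material Omitted from Section 5

*Proof of Lemma 7.* Let $x_P$ and $y_P$ be the multiplicities of profile $P$ in the two multisets. Choose nonnegative integer vectors $u,u'$ with $\|u\|_1+\|u'\|_1=\Delta$ and
$$\sum_P x_PP-\sum_P y_PP+u-u'=0.$$
This homogeneous linear system in $(x,y,u,u')$ depends only on $d$ and $q$. By Gordan's lemma, its nonnegative integer solutions are generated under addition by a finite set of such solutions. Write our solution as a sum of generators. At most $\Delta$ summands have $u$ or $u'$ nonzero. Delete the profiles that these summands count. The remaining summands have $u=u'=0$, so the two remaining sums are equal. ∎
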